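# A short proof of Rivero's tail estimate for exponential functionals of Lévy processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\xi$ be a Lévy process whose Lévy measure $\Pi$ is convolution equivalent with index $\alpha>0$, and suppose that $\psi(\alpha)=\log \mathbf E e^{\alpha\xi_1}<0$. Rivero's theorem states that $I=\int_0^\infty e^{\xi_s}\,ds$ satisfies
$$\mathbf P(I>t)\sim \frac{\mathbf E I^\alpha}{-\psi(\alpha)}\,\Pi(\log t,\infty).$$
We give a short, self-contained proof by cutting the path at its first large jump. It uses no fluctuation theory, renewal theory or Tauberian theorem, and treats all $\alpha>0$ at once. The same argument gives the tail of the supremum of $\xi$.

## 1. The theorem and earlier proofs

Let $\xi$ be a real Lévy process with Lévy measure $\Pi$. Fix $\alpha>0$, put
$$L(t)=\Pi\big((\log t,\infty)\big),\qquad t>1,$$
and assume that $L(t)>0$ for all $t>1$. Let $Z,Z'$ be independent random variables whose logarithms are distributed according to $\Pi$ restricted to $[1,\infty)$ and normalised. Thus $\mathbf P(Z>t)$ is a constant multiple of $L(t)$ for $t\ge e$.

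The measure $\Pi$ is *convolution equivalent with index $\alpha$*, written $\Pi\in\mathcal S_\alpha$, if the law of $\log Z$ is. This means that, as $t\to\infty$,
$$L(t/y)\sim y^\alpha L(t)\quad\text{for every }y>0, \tag{1}$$
$$\mathbf E Z^\alpha<\infty\quad\text{and}\quad \mathbf P(ZZ'>t)\sim 2\,\mathbf E Z^\alpha\;\mathbf P(Z>t). \tag{2}$$

This is the hypothesis "$\xi\in\mathcal S_\alpha$" of [R], written multiplicatively. As recalled there, it is equivalent to leave the finite constant in (2) unspecified (see [FK]), or to impose the condition on the law of $\xi_1$ (see [P, W]). We work only with (1) and (2).

**Theorem.** *Suppose that $\Pi\in\mathcal S_\alpha$ for some $\alpha>0$ and that $\gamma:=-\log\mathbf E e^{\alpha\xi_1}>0$. Let $R$ be either of*
$$I=\int_0^\infty e^{\xi_s}\,ds,\qquad S=\sup_{s\ge0}e^{\xi_s}.$$
*Then $0<\mathbf E R^\alpha<\infty$ and*
$$\mathbf P(R>t)\sim\frac{\mathbf E R^\alpha}{\gamma}\,\Pi\big((\log t,\infty)\big),\qquad t\to\infty. \tag{3}$$
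*Moreover, the law of $\log R$ belongs to $\mathcal S_\alpha$, and*
$$\mathbf P(\log I>x)\sim\frac{\mathbf E I^\alpha}{\mathbf E S^\alpha}\;\mathbf P\Big(\sup_{s\ge0}\xi_s>x\Big),\qquad x\to\infty. \tag{4}$$

This contains every assertion of Rivero's main result [R, Theorem 1]. It does not need his additional assumption that $\mathbf E\xi_1$ is finite when $\alpha\le1$. Section 4 covers killed processes.

### Earlier proofs

Rivero [R] cuts the path at descending ladder times and estimates the tail of the exponential functional under the excursion measure. This takes separate arguments for $\alpha<1$, $\alpha=1$ and $\alpha>1$. The proof also uses the ladder height asymptotics of Klüppelberg, Kyprianou and Maller [KKM], a theorem of Hult and Lindskog on stochastic integrals [HL], and Grey's theorem on perpetuities [G].

The shortest earlier derivation I know is that of Arista and Rivero [AR], who also remove the finite mean assumption and allow killing. Refining the Wiener–Hopf type factorisation of [PPS], they write $I$ in law as a product of three independent factors, one of which is $S$. They then apply a Breiman-type theorem and import the tail of $S$ from [KKM]. Both the factorisation and the tail of $S$ rest on fluctuation theory. See [MS] for a recent survey.

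Kevei [K] and Damek and Dyszewski [DD] prove related theorems for discrete affine recursions. Kevei uses defective renewal theory and needs an additive term with a moment of order greater than $\alpha$. Damek and Dyszewski allow coefficients with comparable tails, but need their joint tail behaviour as an input. Cutting $I$ at a fixed time produces two dependent coefficients with comparable tails, so neither theorem applies without further work.

### What is new

The statement is known from [R, AR, KKM]. The contribution is the proof. We cut the path at its first jump above a high level $K$, which has two effects.

1. The part before the cut has a moment of order greater than $\alpha$, so it is negligible. No excursion estimate or joint tail estimate is needed, and $I$ and $S$ can be treated together.
2. For large $K$, the multiplier of the resulting recursion has $\alpha$-th moment less than $1/2$. The tail of the exponentiated jump is then itself a supersolution, and a one-line induction gives $\mathbf P(R>t)=O(L(t))$.

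The constant in (3) then comes from solving a linear equation.

Bounding an affine recursion by a supersolution is Grey's idea [G], also used in [DD]. Kevei [K] notes the first-jump recursion for driftless compound Poisson processes. The lemma in Section 2 is classical; see [C] and, for the form used here, [DD, Section 2]. We prove it in full.

Beyond elementary probability, the proof uses only four textbook facts:

- the Lévy–Itô decomposition;
- the strong Markov property;
- a Lévy process whose jumps are bounded above has all positive exponential moments [Sa, Theorem 25.17];
- a nonnegative right-continuous supermartingale $D$ with $D_0=1$ satisfies $\mathbf P(\sup_s D_s>a)\le1/a$.

## 2. Tails of products

For a random variable $X\ge0$, put
$$c^+(X)=\limsup_{t\to\infty}\frac{\mathbf P(X>t)}{L(t)},\qquad c^-(X)=\liminf_{t\to\infty}\frac{\mathbf P(X>t)}{L(t)},$$
and write $c(X)$ when the two agree. By (1), $c^\pm(yX)=y^\alpha c^\pm(X)$ for $y>0$.

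Call $X$ *tame* if $c^+(X)<\infty$. Equivalently, there is a constant $C_X$ with $\mathbf P(X>t)\le C_X\mathbf P(Z>t)$ for all $t\ge0$. A tame variable therefore has $\mathbf E X^\alpha\le C_X\mathbf E Z^\alpha<\infty$.

If $W\ge0$ and $\mathbf E W^\beta<\infty$ for some $\beta>\alpha$, then
$$c(W)=0\quad\text{and}\quad c^+(W+X)=c^+(X) \tag{5}$$
for every $X\ge0$, whether or not it is independent of $W$. To see this, note that (1) gives $(2t)^\beta L(2t)\ge t^\beta L(t)$ for large $t$. So $t^\beta L(t)$ stays bounded away from zero, whereas $t^\beta\mathbf P(W>t)\to0$. This proves the first claim. For the second, use
$$\mathbf P(X>t)\le \mathbf P(W+X>t)\le\mathbf P(W>\delta t)+\mathbf P(X>(1-\delta)t),$$
divide by $L(t)$, and let $t\to\infty$ and then $\delta\downarrow0$.

**Lemma.** *If $X$ and $Y$ are independent and tame, then*
$$c^+(XY)\le c^+(X)\,\mathbf E Y^\alpha+c^+(Y)\,\mathbf E X^\alpha,$$
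$$c^-(XY)\ge c^-(X)\,\mathbf E Y^\alpha+c^-(Y)\,\mathbf E X^\alpha.$$

*Proof.* For $k>0$ and $t>k^2$,
$$\mathbf P(XY>t)=\mathbf P(XY>t,\,Y\le k)+\mathbf P(XY>t,\,X\le k)+r_{X,Y}(t,k), \tag{6}$$
where $r_{X,Y}(t,k)=\mathbf P(XY>t,\,X>k,\,Y>k)$.

Divide by $L(t)$ and let $t\to\infty$. In the first term, condition on $Y=y\le k$. The ratio $\mathbf P(yX>t)/L(t)$ is at most $\mathbf P(kX>t)/L(t)$, which is bounded for large $t$. By Fatou's lemma in both directions, all limit points of the first term lie between
$$c^-(X)\,\mathbf E[Y^\alpha;Y\le k]\quad\text{and}\quad c^+(X)\,\mathbf E[Y^\alpha;Y\le k].$$
The second term is symmetric.

Applying this to the pair $(Z,Z')$, and using (2) on the left side of (6), we get
$$\lim_{t\to\infty}\frac{r_{Z,Z'}(t,k)}{L(t)}=2c(Z)\,\mathbf E[Z^\alpha;Z>k].$$
The right side tends to $0$ as $k\to\infty$.

Given $Y=y>k$, the event defining $r_{X,Y}$ is $\{X>\max(k,t/y)\}$. We may therefore replace $X$ by $Z$ at the cost of a factor $C_X$, and then $Y$ by $Z'$ at the cost of a factor $C_Y$. Thus $r_{X,Y}\le C_XC_Y\,r_{Z,Z'}$. Letting $t\to\infty$ and then $k\to\infty$ in (6), divided by $L(t)$, proves both inequalities. ∎

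## 3. Proof of the theorem

### Step 1. Cut at the first large jump

Since $\mathbf E Z^\alpha<\infty$, we can choose $K\ge1$ so large that
$$\mu:=\int_{(K,\infty)}e^{\alpha x}\,\Pi(dx)<\gamma. \tag{7}$$
Put $\lambda=\Pi((K,\infty))>0$, and call a jump *large* if it exceeds $K$. Let $\eta$ be $\xi$ with its large jumps removed. Let $\tau$ be the time of the first large jump, and let $\log M$ be its size.

By the Lévy–Itô decomposition, $\eta$, $\tau$ and $M$ are independent, $\tau$ is exponential with rate $\lambda$, and
$$c(M)=1/\lambda,\qquad \mathbf E M^\alpha=\mu/\lambda.$$
The convex function $\kappa(p)=\log\mathbf E e^{p\eta_1}$ is finite, hence continuous, on $(0,\infty)$. The same decomposition gives $-\gamma=\kappa(\alpha)+\mu-\lambda$, that is,
$$\lambda-\kappa(\alpha)=\gamma+\mu>0. \tag{8}$$

Define
$$H=\sup_{s<\tau}e^{\eta_s},\qquad W=(1+\tau)H,\qquad B=e^{\eta_\tau},\qquad N=e^{\xi_\tau}=BM.$$

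By (8) and continuity, there is $p>\alpha$ with $\kappa(p)<\lambda$. The process $D_s=e^{p\eta_s}\mathbf 1_{\{s<\tau\}}$ is a supermartingale, since
$$\mathbf E[D_{s+u}\mid\mathcal F_s]=e^{u(\kappa(p)-\lambda)}D_s.$$
Hence $\mathbf P(H>t)\le t^{-p}$. As $\tau$ has all moments, Hölder's inequality gives $\mathbf E W^\beta<\infty$ for $\alpha<\beta<p$. So (5) applies to $W$.

Almost surely $\eta$ does not jump at $\tau$, so $B\le H\le W$ and $c(B)=0$. By (8),
$$\mathbf E B^\alpha=\int_0^\infty\lambda e^{-\lambda s}e^{s\kappa(\alpha)}\,ds=\frac{\lambda}{\gamma+\mu}.$$
The Lemma and the independence of $B$ and $M$ now give
$$c(N)=\frac1{\gamma+\mu},\qquad \mathbf E N^\alpha=\frac{\mu}{\gamma+\mu}. \tag{9}$$

Let $I',S',R'$ be the functionals $I,S,R$ of the process $(\xi_{\tau+s}-\xi_\tau)_{s\ge0}$. By the strong Markov property, this process is a copy of $\xi$ independent of $(W,N)$. We have
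$$I=\int_0^\tau e^{\eta_s}\,ds+NI',\qquad S=\max(H,NS').$$
In both cases,
$$NR'\le R\le W+NR'. \tag{10}$$

### Step 2. The variable $R$ is tame

Let $M'$ be a copy of $M$ independent of $(W,N)$. By (5), the Lemma, (9) and (7),
$$c^+(W+NM')=c(N)\,\mathbf E M^\alpha+c(M)\,\mathbf E N^\alpha=\frac{2\mu}{\gamma+\mu}\,c(M)<c(M).$$
So there is $t_0>0$ such that
$$\mathbf P(W+NM'>t)\le\mathbf P(M>t)\qquad\text{for }t\ge t_0. \tag{11}$$

Let $R_n$ be the integral or supremum defining $R$, taken only over the times before the $n$-th large jump, and put $R_0=0$. Then $R_n\uparrow R$. As in (10), $R_{n+1}\le W+NR_n'$, where $R_n'$ is a copy of $R_n$ independent of $(W,N)$.

With $C=1/\mathbf P(M>t_0)$, we claim that
$$\mathbf P(R_n>t)\le C\,\mathbf P(M>t)\qquad\text{for all }n\ge0,\ t\in\mathbb R.$$
For $t\le t_0$ the right side is at least $1$, and the case $n=0$ is clear. If the claim holds for $n$, then for $t>t_0$, conditioning on $(W,N)$ and using (11) gives
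$$\mathbf P(R_{n+1}>t)\le\mathbf P(W+NR_n'>t)\le C\,\mathbf P(W+NM'>t)\le C\,\mathbf P(M>t).$$
This proves the claim.

Letting $n\to\infty$ gives $\mathbf P(R>t)\le C\,\mathbf P(M>t)$. Thus $R$ is almost surely finite and tame. Since $R>0$, we have $0<\mathbf E R^\alpha<\infty$.

### Step 3. Identify the constant

By (10) and (5), $c^+(R)\le c^+(NR')$ and $c^-(R)\ge c^-(NR')$. The Lemma and (9) turn these into
$$c^+(R)\le\frac{\mathbf E R^\alpha+\mu\,c^+(R)}{\gamma+\mu},\qquad c^-(R)\ge\frac{\mathbf E R^\alpha+\mu\,c^-(R)}{\gamma+\mu}.$$
All terms are finite by Step 2, so
$$c^+(R)\le\frac{\mathbf E R^\alpha}{\gamma}\le c^-(R).$$
This is (3).

By (1) and (3), $\mathbf P(R>t/y)\sim y^\alpha\mathbf P(R>t)$ for every $y>0$. If $\widetilde R$ is an independent copy of $R$, the Lemma gives
$$\mathbf P(R\widetilde R>t)\sim2\,\mathbf E R^\alpha\;\mathbf P(R>t).$$
These two statements say that the law of $\log R$ belongs to $\mathcal S_\alpha$. Finally, dividing (3) for $I$ by (3) for $S$ gives (4). ∎

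## 4. Killed processes

The same proof gives the killed version in [AR]. Let $\zeta$ be an independent exponential time of rate $q>0$, and take the integral $I$ and the supremum $S$ over $[0,\zeta)$. Then the Theorem holds with
$$\gamma=q-\log\mathbf E e^{\alpha\xi_1},$$
provided that this number is positive.

To see this, multiply $e^{\xi_s}$ and $e^{\eta_s}$ by $\mathbf 1_{\{s<\zeta\}}$ throughout Section 3, keeping the large jumps and their times as those of the unkilled process. This replaces $\kappa$ by $\kappa-q$, so (8) and (9) hold with the new $\gamma$.

Give the shifted process the lifetime $\zeta-\tau$ on $\{\zeta>\tau\}$. On $\{\zeta\le\tau\}$, where $N=0$, give it an independent exponential lifetime of rate $q$. By lack of memory, it is a copy of the killed process independent of $(W,N)$, and (10) holds. The Lemma allows variables that vanish with positive probability, so Steps 2 and 3 are unchanged.
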